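\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\overset{\check r_{#1}}{\longmapsto}}

\begin{document}

\title[Deformed solutions of the YBE via partial products]
{Deformed solutions of the Yang-Baxter equation from skew braces via partial products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doikou and Rybo{\l}owicz that every
$u$-distributive element of a left skew brace defines a non-degenerate solution of the
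braid equation. When a triple is recorded by its partial products, as in Shibukawa's work
on dynamical Yang-Baxter maps, each factor of the braid equation changes only one
coordinate. The equation then reduces to a single identity, which is immediate from
$u$-distributivity. The same identity shows that this hypothesis is necessary.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Drinfeld \cite{Drin} proposed to study the Yang-Baxter equation (YBE) on sets, and braces
have become one of the main sources of such solutions. Rump \cite{Rump} obtained involutive
solutions from left braces. Guarnieri and Vendramin \cite{GV}, building on the work of Lu,
Yan and Zhu \cite{LYZ}, attached a non-degenerate solution to every left skew brace (see
\cite{Childs} for a direct proof). Doikou and Rybo{\l}owicz \cite[Theorem 2.6]{DR} then
found that a left skew brace carries a whole family of non-degenerate solutions
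$\check r_z$, one for each element $z$ that distributes from the right. The purpose of this
note is to give a simpler proof of their theorem, in its full generality.

The earlier proofs known to us split the braid equation into three identities between
iterated components $\sigma,\tau$ of the solution. In \cite{DR} these are deduced from a
seven-part proposition, and in the multi-parametric version \cite{DR2} from three
preparatory identities. Mazzotta, Rybo{\l}owicz and Stefanelli \cite{MRS} treat the inverse
solutions, in the wider setting of dual weak braces. They check the three identities with
the help of a four-part lemma and known properties of the undeformed solution. One may also
twist an affine quandle \cite{DRS,Doikou}. The three identities are then checked in the
proof of a general twisting theorem, after which its hypotheses remain to be verified.

We use instead the change of variables $(a,b,c)\mapsto(a,\,a\circ b,\,a\circ b\circ c)$.
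This idea is taken from Shibukawa \cite[Section 3]{Shib}, who used it to relate dynamical
Yang-Baxter maps to ternary operations, and who pointed out that it simplifies the proof
for the solutions of \cite{LYZ}. Kouloukas and Papageorgiou \cite[Section 3]{KP} showed
that his construction gives ordinary Yang-Baxter maps when the ternary operation on a group
commutes with left multiplications. We have not seen the method applied to $\check r_z$.
Our contribution is the observation that it reduces the braid equation for $\check r_z$ to
the single identity \eqref{key}, in which the hypothesis on $z$ can be applied at sight. No
composition law for $\sigma$ or $\tau$ is needed, and none of the results just mentioned is
used, not even the undeformed case.

The note is organized as follows.
\begin{enumerate}
\item In Section 1 we fix the definitions and the notation.
\item In Section 2 we prove the theorem (Theorem \ref{main}). We then read off its converse
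from the same computation, and note that for braces our formulas contain the Burau
representation.
\end{enumerate}

\section{Preliminaries}

\noindent
Let $X$ be a set, not necessarily finite, and consider a map
$\check r:X\times X\to X\times X$, written $\check r(a,b)=(\sigma_a(b),\tau_b(a))$. Put
$\check r_{12}=\check r\times\id$ and $\check r_{23}=\id\times\check r$. The map $\check r$
is a \emph{solution of the braid equation} if
\begin{equation}\label{braid}
\check r_{12}\,\check r_{23}\,\check r_{12}=\check r_{23}\,\check r_{12}\,\check r_{23}
\end{equation}
on $X^3$. It is \emph{non-degenerate} if all the maps $\sigma_a$ and $\tau_b$ are
bijections of $X$.

\begin{definition}[\cite{GV}]
A \emph{left skew brace} is a set $B$ carrying two group structures $(B,+)$ and
$(B,\circ)$, related by
\begin{equation}\label{brace}
a\circ(b+c)=a\circ b-a+a\circ c,\qquad a,b,c\in B.
\end{equation}
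It is a \emph{left brace} if $(B,+)$ is abelian.
\end{definition}

From now on we write $ab$ for $a\circ b$, and products are taken before sums. The symbols
$1$, $a^{-1}$ and $a^2$ refer to $(B,\circ)$. Neither operation is assumed to be
commutative.

\begin{definition}[\cite{DR}]
An element $z$ of a left skew brace $B$ is \emph{$u$-distributive} if
\begin{equation}\label{right}
(a-b+c)z=az-bz+cz,\qquad a,b,c\in B.
\end{equation}
\end{definition}

\section{Deformed solutions of the YBE \& partial products}

\noindent
Let $B$ be a left skew brace and let $z\in B$, for the moment arbitrary. The map introduced
in \cite{DR} is
\begin{equation}\label{rz}
\check r_z(a,b)=(\sigma^z_a(b),\tau^z_b(a)),\qquad
\sigma^z_a(b)=ab-az+z,\qquad \tau^z_b(a)=\sigma^z_a(b)^{-1}ab,
\end{equation}
and $\check r_{12},\check r_{23}$ will refer to this map. We use the brace axiom in the
following familiar form (see \cite{Brz}).

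\begin{lemma}\label{left}
For all $a,b,c,d\in B$ we have $a(b-c+d)=ab-ac+ad$.
\end{lemma}

\begin{proof}
By \eqref{brace}, the map $x\mapsto -a+ax$ is an endomorphism of $(B,+)$. Hence
\[
-a+a(b-c+d)=(-a+ab)-(-a+ac)+(-a+ad)=-a+ab-ac+ad.\qedhere
\]
\end{proof}

For $x,y,w\in B$, let $[x,y,w]$ denote the unique triple $(a,b,c)\in B^3$ with partial
products
\[
a=x,\qquad ab=y,\qquad abc=w.
\]
Every triple can be written in this way, for exactly one choice of $x,y,w$.

\begin{proposition}\label{prop}
For every $z\in B$ the following statements hold.
\begin{enumerate}
\item The map $\check r_z$ is non-degenerate.
\item For all $x,y,w\in B$,
\begin{equation}\label{moves}
\begin{aligned}
\check r_{12}[x,y,w]&=[\,y-xz+z,\ y,\ w\,],\\
\check r_{23}[x,y,w]&=[\,x,\ w-yz+xz,\ w\,].
\end{aligned}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By definition and by Lemma \ref{left},
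\begin{equation}\label{once}
\sigma^z_a(b)=ab-az+z,\qquad
\tau^z_b(a)^{-1}=(ab)^{-1}\sigma^z_a(b)=1-b^{-1}z+b^{-1}a^{-1}z.
\end{equation}
The variable $b$ occurs only once in the first expression, and $a$ only once in the last.
So $\sigma^z_a$ and $\tau^z_b$ are composites of translations and inversions in the two
groups, and are therefore bijective.

(2) Let $(a,b,c)=[x,y,w]$. Since $\check r_z$ preserves the product of a pair,
$\check r_{12}$ changes only $x$ and $\check r_{23}$ changes only $y$. The new values are
$\sigma^z_a(b)=y-xz+z$ and, by Lemma \ref{left},
$a\,\sigma^z_b(c)=abc-abz+az=w-yz+xz$.
\end{proof}

We can now compare the two sides of the braid equation.

\begin{theorem}[{Doikou--Rybo{\l}owicz \cite[Theorem 2.6]{DR}}]\label{main}
If $B$ is a left skew brace and $z\in B$ is $u$-distributive, then the map $\check r_z$ of
\eqref{rz} is a non-degenerate solution of the braid equation.
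\end{theorem}

\begin{proof}
Non-degeneracy was shown above. Given $x,y,w\in B$, put
\[
p=y-xz+z,\qquad q=w-yz+xz,\qquad s=w-yz+z=q-xz+z.
\]
By \eqref{moves}, the two sides of \eqref{braid} act as follows:
\begin{align*}
[x,y,w]&\step{12}[p,y,w]\step{23}[p,\,w-yz+pz,\,w]\step{12}[s,\,w-yz+pz,\,w],\\
[x,y,w]&\step{23}[x,q,w]\step{12}[s,q,w]\step{23}[s,\,w-qz+sz,\,w].
\end{align*}
The results agree if and only if $-yz+pz=-qz+sz$, that is,
\begin{equation}\label{key}
-yz+(y-xz+z)z=-qz+(q-xz+z)z.
\end{equation}
By \eqref{right}, both sides of \eqref{key} equal $-xz^2+z^2$.
\end{proof}

The proof of the theorem is complete, and the rest of the section consists of complements.
The hypothesis on $z$ entered only in the last line, so the computation also gives the
converse. For the companion map with first component $-az+abz$, the corresponding
equivalence is due to Mazzotta, Rybo{\l}owicz and Stefanelli \cite{MRS}.

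\begin{corollary}
Let $B$ be a left skew brace and $z\in B$. If $\check r_z$ is a solution of the braid
equation, then $z$ is $u$-distributive.
\end{corollary}

\begin{proof}
Identity \eqref{key} holds for all $x,y,w$. Given $a,b\in B$, take $y=a$ and $x=bz^{-1}$,
and take $w=yz$, so that $q=b$. Then \eqref{key} becomes
\[
(a-b+z)z=az-bz+z^2.
\]
Now let $d=a-b+c$. Multiplying $d-c+z=a-b+z$ by $z$ on the right, we get
$dz-cz+z^2=az-bz+z^2$. Hence $dz=az-bz+cz$.
\end{proof}

\begin{remark}
Some authors require a solution to be bijective. This holds for $\check r_z$, whatever $z$
is. Indeed, in the coordinates $(x,y)=(a,ab)$ it is the map $(x,y)\mapsto(y-xz+z,\,y)$,
whose inverse is $(x,y)\mapsto((z-x+y)z^{-1},\,y)$.
\end{remark}

\begin{remark}
In the language of \cite{Shib,KP}, formulas \eqref{moves} say that $\check r_z$ comes from
the ternary operation $\mu(x,y,w)=w-yz+xz$. The expression for $\tau^z$ in \eqref{once} is
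not new: an equivalent formula is recorded in \cite{MRS}, and a similar manipulation is
used for injectivity in \cite{DR}. As we saw, it gives surjectivity at the same time,
without any assumption on $z$.
\end{remark}

We end with a special case in which \eqref{moves} takes a classical form.

\begin{example}
Let $B$ be a left brace and let $z$ be $u$-distributive. Then $t(x)=xz-z$ defines an
automorphism of $(B,+)$, and \eqref{moves} reads
\[
\check r_{12}[x,y,w]=[\,y-t(x),\,y,\,w\,],\qquad
\check r_{23}[x,y,w]=[\,x,\,w-t(y)+t(x),\,w\,].
\]
On the triples with $w=0$, these maps act on the column $(x,y)^T$ by
\[
\begin{pmatrix}-t&\id\\ 0&\id\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}\id&0\\ t&-t\end{pmatrix}.
\]
These are the matrices of the reduced Burau representation \cite{Burau} of the braid group
on three strands. This agrees with Itabashi's result \cite[Theorem A]{Ita} that, for a left
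brace, the derived quandle of $\check r_z$ is an Alexander quandle.
\end{example}

\end{document}
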